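# The true degree of caustics by reflection: birationality for all but boundedly many sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Josse and Pène computed the degree of the caustic by reflection of an arbitrary plane algebraic curve, multiplied by the degree $\delta$ of the caustic map. It is known that $\delta=1$ for a generic light source. We prove that $\delta=1$ for every source other than the two cyclic points, unless the mirror has many cusps. This covers all smooth and all nodal mirrors of degree at least 3. For an arbitrary irreducible mirror of degree at least 3, we prove that the sources with $\delta\ne1$ form a finite set whose size is bounded by an absolute constant.

## 1. Introduction

Let $C\subset\mathbb P^2(\mathbb C)$ be an irreducible curve of degree $d\ge3$ and class $d^\vee$. Let $X$ be its normalization, of genus $g$. Let $m_x$ be the multiplicity of the branch of $C$ corresponding to $x\in X$, and put
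$$\kappa=\sum_{x\in X}(m_x-1).$$
Thus $\kappa$ counts cusps with multiplicity. Nodes, tacnodes and ordinary multiple points contribute nothing. The Riemann–Hurwitz formula for a generic projection gives
$$d^\vee=2d+2g-2-\kappa. \tag{1}$$

A *source* is any point $S\in\mathbb P^2$ other than the cyclic points $[1:\pm i:0]$. It may lie on $C$ or at infinity. The *caustic* $\Sigma_S$ is the envelope of the lines obtained by reflecting in $C$ the lines through $S$. Since $d\ge 3$, the reflected lines do not lie in a pencil and $\Sigma_S$ is an irreducible curve [JP2, §2].

The *caustic map* $C\dashrightarrow\Sigma_S$ sends a point to the point where its reflected line touches $\Sigma_S$. Let $\delta(S)$ be its degree. We call $S$ *exceptional* if $\delta(S)\neq1$.

### Previously known results

- The main theorem of Josse and Pène [JP1] gives, for every $C$ and $S$, an explicit expression $M(C,S)$ for the product $\delta(S)\deg\Sigma_S$. It equals $3d^\vee$ minus local intersection terms. The factor $\delta(S)$ is left undetermined.
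- In [JP2] they give a similar expression $M^\vee(C,S)$ for $\delta(S)\operatorname{class}\Sigma_S$.
- Catanese [Cat] and, independently, Josse and Pène [JP3] proved that $\delta(S)=1$ for generic $S$. The proof in [JP3] places the exceptional sources on a curve of degree at most $2d^2+2$.

To my knowledge, the last statement is the strongest known restriction on exceptional sources. It allows infinitely many of them, and it does not decide the special positions of $S$ that the formulas of [JP1, JP2] were designed to cover.

### New results

**Theorem A.** If $C$ has an exceptional source, then $d^\vee\le \frac32 d$, and
$$\kappa\ge \frac d2-1\quad\text{if } g=0,\qquad\qquad \kappa\ge \frac d2+2g-2\quad\text{if } g\ge1 .$$
In particular, if all branches of $C$ are smooth, the caustic map is birational for every source.

**Theorem B.** Whatever its degree and singularities, $C$ has fewer than $10^5$ exceptional sources. At most one of them lies at infinity. If $C$ is defined over $\mathbb R$, at most $116$ of them are real.

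Proposition 1 below shows that $\delta(S)\le2$ always, and gives a test for equality. Together with [JP1, JP2], this determines the actual degree and class.

**Corollary.** The equalities
$$\deg\Sigma_S=M(C,S),\qquad \operatorname{class}\Sigma_S=M^\vee(C,S)$$
hold for every source if $C$ violates one of the inequalities of Theorem A, in particular if $C$ is smooth or nodal. For arbitrary $C$ they fail for fewer than $10^5$ sources, and at those sources the degree and class are $M/2$ and $M^\vee/2$.

The examples of §6 show that a single cusp can produce an exceptional source, and that the coefficients $\frac32$ and $\frac12$ of $d$ in Theorem A are optimal. The constants $10^5$ and $116$ are not claimed to be sharp. Their significance is that they do not depend on $C$.

The proofs of Theorems A and B do not use the formulas for $M$ and $M^\vee$. The starting point in §2 is classical. The caustic is the evolute of a reflected wave front (Quetelet and Dandelin; see [JP1]). Cayley [Cay] observed that a parallel curve generally covers its evolute twice, and Fantechi [Fan] characterized birationality of the evolute map. Proposition 1 is a version of these ideas suited to our purpose. The claim of novelty concerns Theorems A and B.

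## 2. The involution attached to an exceptional source

### Coordinates

Let $x_1,x_2$ be Cartesian coordinates and put $z=x_1+ix_2$, $w=x_1-ix_2$. The *slope* of a line is $\mathrm dw/\mathrm dz$. The law of reflection says that the product of the incident and reflected slopes is the square of the slope of the tangent. Rescaling $z$ preserves this law.

Regard $z,w$ as elements of $K=\mathbb C(X)$. Given a source $S$, choose affine coordinates as follows.

- If $S=(a,b)$ is finite, put $u=z-a$ and $v=w-b$.
- If $S$ is the point at infinity of slope $s\in\mathbb C^*$, put $u=sz$ and $v=w$.

In both cases put $t=\mathrm dv/\mathrm du$. This function is nonconstant because $C$ is not a line. In these coordinates the reflected line is $V=rU+k$, where
$$r=\begin{cases}t^2u/v& (S\text{ finite}),\\ t^2&(S\text{ at infinity}),\end{cases}\qquad k=v-ru .$$

Let $L=\mathbb C(r,k)\subset K$. As the reflected lines do not lie in a pencil, $r$ and $\mathrm dk/\mathrm dr$ are nonconstant. The caustic map is
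$$U=-\mathrm dk/\mathrm dr,\qquad V=k+rU. \tag{2}$$
Here $U,V\in L$ and $\mathrm dV=r\,\mathrm dU$. Hence $\mathbb C(U,V)=L$, and
$$\delta(S)=[K:L].$$

Choose $e$ in an algebraic closure of $K$ with $e^2=r$, taking $e=t$ if $S$ is at infinity. Define
$$\rho=\begin{cases}tu/e& (S\text{ finite}),\\ (u+v)/2&(S\text{ at infinity}).\end{cases}$$
For finite $S$ we have $\rho^2=uv$, so $\rho$ is the distance to the source. In both cases $2\,\mathrm d\rho=e\,\mathrm du+\mathrm dv/e$. Put
$$h=\tfrac12(eu+v/e)-\rho,\qquad q=\tfrac12(eu-v/e)=-\frac{k}{2e}.$$
The function $h$ is the support function of a reflected wave front. Differentiation gives
$$\mathrm dh=q\,\frac{\mathrm de}{e}. \tag{3}$$
We also set
$$A=h+q=eu-\rho,\qquad B=h-q=v/e-\rho. \tag{4}$$

For finite $S$, the relation $\rho^2=uv$ gives
$$A^2=2heu,\qquad B^2=2hv/e,\qquad AB=-2h\rho,\qquad eB=v-tu. \tag{5}$$
In this case $h\ne0$. Otherwise $v=tu$, so $v/u$ would be constant and $C$ would be a line.

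**Proposition 1.** We have $\delta(S)\in\{1,2\}$. Moreover, $\delta(S)=2$ if and only if $e\in K$ and, for some $c\in\mathbb C$, the plane curve parametrized by $(e,h)$ is invariant under $(e,h)\mapsto(-e,-h-c)$.

*Proof.* First, $u,v\in\mathbb C(e,q,h)$. For finite $S$ this follows from (5). For $S$ at infinity, (4) is a linear system in $u,v$ with determinant $-(e-1)^2/(2e)\neq0$. Thus
$$K(e)=\mathbb C(e,q,h),\qquad L(e)=\mathbb C(e,q).$$

The derivation $\mathrm d/\mathrm de$ commutes with the trace from $K(e)$ to $L(e)$, and $\mathrm dh/\mathrm de=q/e$ lies in $L(e)$. Therefore $h-\operatorname{Tr}(h)/[K(e):L(e)]$ has derivative zero and is constant. So $h\in L(e)$. By (3) we also have $q\in\mathbb C(e,h)$. It follows that
$$K(e)=L(e)=\mathbb C(e,h),\qquad [K(e):K]\,\delta(S)=[L(e):L]\le2 .$$

If $\delta(S)=2$, then $e\in K$, and the nontrivial automorphism of $K/L$ changes the signs of $e$ and $q$. By (3) it changes the sign of $\mathrm dh$, so it sends $h$ to $-h-c$ for some constant $c$.

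Conversely, if $e\in K$, the stated symmetry induces a nontrivial automorphism of $K=\mathbb C(e,h)$. By (3) it changes the sign of $q$. It therefore fixes $r=e^2$ and $k=-2eq$, so $K\ne L$. ∎

For an exceptional source, let $\iota$ be the resulting involution of $X$. **From now on a prime denotes composition with $\iota$, never a derivative.** Thus
$$e'=-e,\qquad h'=-h-c,\qquad A'=-A-c,\qquad B'=-B-c .$$
Put $\ell=c-\rho-\rho'$, so that $\ell'=\ell$. By (4),
$$u'-u=\ell/e,\qquad v'-v=e\ell. \tag{6}$$
Since $\iota$ is not the identity, $\ell\ne0$.

Suppose in addition that $S$ is finite. Then (5) gives
$$2(h+c)\rho'=(A+c)(B+c)=-2h\rho+2ch+c^2.$$
Rearranging, and then applying $\iota$, we obtain
$$2h\ell=c(2\rho'-c),\qquad 2(h+c)\ell=c(c-2\rho). \tag{7}$$
In particular $c\neq0$ for a finite exceptional source.

## 3. Proof of Theorem A

Let $S$ be exceptional, and let $\varphi$ be the number of fixed points of $\iota$. We prove the more precise inequality
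$$2d^\vee\le 3d-\varphi. \tag{8}$$

Let $D$ be the pullback to $X$ of the line at infinity. It has degree $d$ and is the maximum of the polar divisors of $u$ and $v$. Put $D'=\iota^*D$.

The tangent line to $C$ has coordinates $[t:-1:v-tu]$, and the Gauss map is birational onto the dual curve. Hence the pullback of $\mathcal O(1)$ under
$$\Psi=[\,t^2:1:(v-tu)^2\,]\colon X\to\mathbb P^2$$
has degree $2d^\vee$.

**Step 1: $\Psi=[F_0:F_1:F_2]$, where the poles of each $F_j$ are bounded by $2D+D'$.**

Suppose $S$ is finite. Multiply the coordinates of $\Psi$ by $u(u'-u)=u\ell/e$. We have $t^2u=e^2v$, and $(v-tu)^2=2hev$ by (5). Using (6) and (7), we get
$$F_0=v(v'-v),\qquad F_1=u(u'-u),\qquad F_2=2h\ell uv=c\,uv\,(2\rho'-c).$$
Since $(\rho')^2=u'v'$, the poles of $\rho'$ are bounded by $D'$. The claim follows.

Suppose $S$ is at infinity. Multiply instead by $u'-u=\ell/t$. Then $F_0=v'-v$, $F_1=u'-u$, and
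$$F_2=v^2(u'-u)-2uv\ell+u^2(v'-v). \tag{9}$$
Substituting $2\ell=2c-u-v-u'-v'$ gives
$$F_2=v^2u'+u^2v'+uvu'+uvv'-2c\,uv, \tag{10}$$
and the claim follows again.

**Step 2: as sections of $\mathcal O(2D+D')$, all the $F_j$ vanish at each fixed point $x$ of $\iota$.**

Suppose $x\notin D$. Then $u'-u$ and $v'-v$ vanish at $x$, and so does $\ell$, because $\ell^2=(u'-u)(v'-v)$. Since $\rho'(x)=\rho(x)$, we also have $2\rho'(x)=c$. Thus all three $F_j$ vanish at $x$; for $S$ at infinity use (9).

Suppose $x$ has multiplicity $m>0$ in $D$, and hence also in $D'$. We must show that each $F_j$ has pole order less than $3m$ at $x$. This is clear for $F_0$ and $F_1$.

Because $e'=-e$, the point $x$ is a zero or a pole of $e$. So $u$ and $v$ cannot both have pole order $m$, since $t$ and $r=e^2$ would then have order zero. Also $u',v'$ have the same orders at $x$ as $u,v$. Consequently $uv(2\rho'-c)$ in the finite case, and every monomial of (10) in the other case, has pole order less than $3m$.

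**Conclusion.** The bundle $\mathcal O(2D+D')$ has degree $3d$, and the base divisor of the $F_j$ has degree at least $\varphi$. This proves (8). By (1), inequality (8) is equivalent to
$$2\kappa\ge d+4g-4+\varphi .$$
An involution of $\mathbb P^1$ has two fixed points, so $\varphi=2$ when $g=0$. This gives the stated bounds. Both are positive for $d\ge3$, so $\kappa=0$ is impossible. ∎

## 4. Sources at infinity

**Proposition 2.** At most one exceptional source lies at infinity.

*Proof.* Put $\tau=\mathrm dw/\mathrm dz$ and $p=w-\tau z$. Then $\mathrm dp/\mathrm d\tau=-z$, so $K=\mathbb C(\tau,p)$.

Suppose the source at infinity of slope $s$ is exceptional. Here $e=\tau/s$, so its involution sends $\tau$ to $-\tau$ and fixes $k=w-\tau^2z/s$. The function $G=p(\tau-s)/\tau$ satisfies
$$\mathrm dG=\frac{sk}{\tau^2}\,\mathrm d\tau.$$
Hence $G'+G$ is constant, and therefore
$$p'\in\frac{s-\tau}{s+\tau}\,p+\mathbb C(\tau).$$

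Now suppose that two slopes $s_1\neq s_2$ are exceptional. The composite $\sigma$ of the two involutions of $K$, taken in a suitable order, fixes $\tau$ and satisfies
$$\sigma(p)\in\Lambda p+\mathbb C(\tau),\qquad \Lambda=\frac{(s_1-\tau)(s_2+\tau)}{(s_1+\tau)(s_2-\tau)}.$$
The function $\Lambda$ is nonconstant, since it vanishes at $\tau=s_1$.

As $K/\mathbb C(\tau)$ is a finite extension, $\sigma$ has finite order $n$. Then $(1-\Lambda^n)p\in\mathbb C(\tau)$, so $K=\mathbb C(\tau)$ and the two involutions coincide. But (6) gives $(w'-w)/(z'-z)=\tau^2/s_j$ for both $j=1,2$. This is a contradiction. ∎

## 5. Finite sources and the proof of Theorem B

Let $n_z$ and $n_w$ be the degrees of the functions $z$ and $w$ on $X$. Then $d\le n_z+n_w$. Write $\operatorname{pol}_x f=\max(0,-\operatorname{ord}_xf)$.

For finite sources, $t=\mathrm dw/\mathrm dz$ does not depend on the source, and for an exceptional one
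$$2\operatorname{ord}_xe=2\operatorname{ord}_xt+\operatorname{ord}_xu-\operatorname{ord}_xv. \tag{11}$$
Exchanging $z$ and $w$ is a Euclidean reflection, so every statement below has a symmetric counterpart.

The idea of the proof is as follows. If $(a,b)$ is exceptional, then $(z-a)(w-b)=\rho^2$ is a square in $K$. Away from the source and from infinity, the line $z=a$ therefore meets $C$ only in tangencies and cusps. There are few tangencies in total. The involution carries the cusps to points with tangent $w=\text{const}$ that lie on a circle centred at the source. An incidence count for these circles then bounds the number of sources.

### Two local lemmas

In Lemmas 3 and 4, $S$ is a finite exceptional source.

**Lemma 3.** We have $\deg e\le2n_w$ and $\frac15\le n_w/n_z\le5$.

*Proof.* We first show that $\ell$ is regular at every zero $x$ of $e$. The form $\mathrm de/e$ has a simple pole at $x$, so $q/h=(\mathrm dh/h)/(\mathrm de/e)$ is regular there. By (5), so is $\rho/h=\frac12(q^2/h^2-1)$.

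If $h(x)\neq-c$, where $h(x)=\infty$ is allowed, then $1/(h+c)$ and $h/(h+c)$ are regular at $x$. The second identity in (7) then shows that $\ell$ is regular at $x$.

If $h(x)=-c$, then $\iota x$ is a zero of $e$ with $h(\iota x)=0\ne-c$. So $\ell$ is regular at $\iota x$, and hence at $x$ because $\ell'=\ell$.

The nonzero function $v'-v=e\ell$ has at most $2n_w$ poles, and it vanishes on the whole zero divisor of $e$. Thus $\deg e\le2n_w$.

Next let $x$ be any point with $\operatorname{pol}_xu>\operatorname{pol}_xv$. Since $u$ has a pole at $x$, we have $\operatorname{ord}_xt\ge\operatorname{ord}_xv-\operatorname{ord}_xu$. By (11),
$$2\operatorname{ord}_xe\ge\operatorname{ord}_xv-\operatorname{ord}_xu\ge\operatorname{pol}_xu-\operatorname{pol}_xv .$$
Summing over these points gives $n_z-n_w\le2\deg e\le4n_w$. The other inequality follows by symmetry. ∎

Let $\Gamma_S\subset\mathbb C^2$ be the circle $uv=c^2$. It is an irreducible conic because $c\ne0$.

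**Lemma 4.** Suppose $u,v$ are regular at $x$, with $v(x)\neq0$ and $e(x)=0$.

1. We have $\operatorname{ord}_x(v'-v)\ge2\operatorname{ord}_xe$.
2. If also $u(x)=0$, then $y=\iota x$ lies over a point of $\Gamma_S$, with $w(y)=w(x)$ and $\operatorname{ord}_yt=\operatorname{ord}_xe$.

*Proof.* The function $\rho$ is regular at $x$. Hence $2e(h+c)=e^2u+v-2e\rho+2ec$ takes the nonzero value $v(x)$ at $x$. By (6) and (7),
$$u'-u=\frac{c(c-2\rho)}{2e(h+c)},$$
which is therefore regular at $x$. Since $v'-v=e^2(u'-u)$, part 1 follows.

If $u(x)=0$, then $\rho(x)=0$. So $u(y)=c^2/v(x)$ and $v(y)=v(x)$. Both values are finite and nonzero, and (11) gives $\operatorname{ord}_yt=\operatorname{ord}_ye=\operatorname{ord}_xe$. ∎

### The incidence count

Put
$$f(\lambda)=64\lambda^3+50\lambda+1 .$$

**Proposition 5.** Suppose $n_z\ge2$, and let $\lambda=n_w/n_z$. The $z$-coordinates of the finite exceptional sources take at most $f(\lambda)$ values.

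*Proof.* Take any nonempty finite set of finite exceptional sources with pairwise distinct $z$-coordinates. We bound its size. Fix one member $S_0=(a_0,b_0)$ as a reference. Objects attached to a source $S_i=(a_i,b_i)$ carry the index $i$.

**Step 1: discard points of high multiplicity.**

Let $\mu(Q)$ be the multiplicity of $C$ at $Q\in\mathbb C^2$, with $\mu(Q)=0$ off $C$. The closure of the affine curve in $\mathbb P^1\times\mathbb P^1$ has arithmetic genus $(n_z-1)(n_w-1)$. Hence
$$\sum_Q\mu(Q)(\mu(Q)-1)\le2(n_z-1)(n_w-1).$$
A point with $\mu(Q)>n_z/2$ contributes at least $(n_z^2-1)/4$. So there are at most $8(n_w-1)/(n_z+1)\le8\lambda$ such points.

Remove $S_0$ and all such points from our set, and call the remaining sources $S_1,\dots,S_N$. It suffices to prove that $N\le64\lambda^3+42\lambda$.

**Step 2: a weight of small total mass.**

For $Q\in\mathbb C^2$ not on the line $w=b_0$, define
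$$\eta(Q)=\sum_{y\text{ over }Q}\max(0,\operatorname{ord}_ye_0).$$
The nonzero function $w\circ\iota_0-w$ has at most $2n_w$ zeros. Lemma 4(1) therefore gives
$$\sum_Q\eta(Q)\le n_w. \tag{12}$$
For $y$ over such a point $Q$, formula (11) gives
$$\operatorname{ord}_yt\le\operatorname{ord}_ye_0. \tag{13}$$

**Step 3: the fibres $z=a_i$.**

Let $1\le i\le N$, and let $x\in X$ satisfy $z(x)=a_i$. Put $\alpha=\operatorname{ord}_x(z-a_i)$ and $P_x=\operatorname{pol}_xe_0$. Note that $u_0$ has order zero at $x$. We define a weight $\omega_x\geq 0$ in three cases.

*(a) $w$ has a pole of order $\beta$ at $x$.* Then $\operatorname{ord}_xt=-\alpha-\beta$, and (11) gives $P_x=\alpha+\beta/2\ge\alpha$. Set $\omega_x=0$.

In the other two cases $w$ is regular at $x$, and we put $\beta=\operatorname{ord}_x(w-w(x))$. Then $\operatorname{ord}_xt=\beta-\alpha$, and (11) for $S_0$ gives
$$P_x\ge\alpha-\min(\alpha,\beta).$$

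*(b) $w(x)=b_i$.* Here $x$ lies over $S_i$ and $\min(\alpha,\beta)=m_x$. So $\alpha\le m_x+P_x$. Set $\omega_x=0$.

*(c) $w(x)\neq b_i,\infty$.* Set
$$\omega_x=\max\bigl(0,\ \min(\alpha,\beta)-\alpha/2\bigr).$$
Then
$$\alpha\le2P_x+2\omega_x,\qquad \omega_x\le\beta/2. \tag{14}$$
If $\omega_x>0$, then (11) for $S_i$ gives $\operatorname{ord}_xe_i=\beta-\alpha/2\ge\omega_x>0$. By Lemma 4(2),
$$\iota_ix\text{ lies over }\Gamma_{S_i},\qquad w(\iota_ix)=w(x),\qquad \operatorname{ord}_{\iota_ix}t\ge\omega_x. \tag{15}$$

Adding the three cases over the fibre $z=a_i$, we get
$$n_z\le\mu(S_i)+2\sum_{z(x)=a_i}(P_x+\omega_x).$$
Let $\Omega$ be the sum of the $\omega_x$ over all $N$ fibres. The fibres are disjoint and $\mu(S_i)\le n_z/2$. Lemma 3 therefore yields
$$\tfrac12Nn_z\le2\deg e_0+2\Omega\le4n_w+2\Omega. \tag{16}$$

**Step 4: an upper bound for $\Omega$.**

For $Q\in\mathbb C^2$, let $W_i(Q)$ be the sum of the $\omega_x$ over those $x$ with $z(x)=a_i$ for which $\iota_ix$ lies over $Q$. Put $W(Q)=\sum_iW_i(Q)$. By (15), $W_i$ is supported on $\Gamma_{S_i}$, and $\Omega=\sum_QW(Q)$. We have two further bounds.

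- The total of $W$ on any line $w=w_0$ is at most $n_w/2$. Indeed, by (15) all contributing points $x$ lie in the fibre $w=w_0$, and each contributes for only one $i$. By (14), each contributes at most half its multiplicity in that fibre.
- If $Q$ is not on the line $w=b_0$, then $W_i(Q)\le\eta(Q)$. This follows from (13), (15) and the injectivity of $\iota_i$.

Let $N_Q$ be the number of circles $\Gamma_{S_1},\dots,\Gamma_{S_N}$ through $Q$. The difference of the equations of two of these circles has degree exactly one, so the two circles share at most two points of $\mathbb C^2$. Hence
$$\sum_{Q:\,N_Q\ge1}(N_Q-1)^2\le\sum_QN_Q(N_Q-1)\le2N^2. \tag{17}$$

For $Q$ in the support of $W$ and off the line $w=b_0$, the two bounds give
$$W(Q)\le\min\Bigl(\frac{n_w}2,\ N_Q\,\eta(Q)\Bigr)\le\eta(Q)+\Bigl(\frac{n_w}2\Bigr)^{1/3}\bigl((N_Q-1)\eta(Q)\bigr)^{2/3}.$$
Sum over these $Q$, and apply Hölder's inequality with (12) and (17). Adding the contribution of the line $w=b_0$, we obtain
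$$\Omega\le\frac{n_w}2+n_w+\Bigl(\frac{n_w}2\Bigr)^{1/3}(2N^2)^{1/3}\,n_w^{2/3}=n_w\Bigl(\frac32+N^{2/3}\Bigr).$$

**Step 5: conclusion.**

Insert this bound in (16) and use the arithmetic–geometric mean inequality:
$$N\le14\lambda+4\lambda N^{2/3}\le14\lambda+\frac{64\lambda^3+2N}{3}.$$
Thus $N\le64\lambda^3+42\lambda$, as required. ∎

### Proof of Theorem B

By Proposition 2, at most one exceptional source lies at infinity. Assume there is a finite exceptional source. Then $\lambda=n_w/n_z\in[\frac15,5]$ by Lemma 3.

Suppose first that $n_z,n_w\ge2$. By Proposition 5 and its symmetric counterpart, there are at most $f(\lambda)f(1/\lambda)$ finite exceptional sources. This product is a linear combination, with nonnegative coefficients, of the functions $\lambda^j+\lambda^{-j}$. It is therefore at most
$$f(5)f(1/5)=8251\cdot11.512<95\,000 .$$

Suppose next that $n_z=1$; the case $n_w=1$ is symmetric. Then $K=\mathbb C(z)$ and $n_w\ge d-1\ge2$. If $(a_1,b)$ and $(a_2,b)$ are both exceptional, then $(z-a_1)/(z-a_2)=(\rho_1/\rho_2)^2$ is a square in $\mathbb C(z)$, which forces $a_1=a_2$. So a finite exceptional source is determined by its $w$-coordinate. By the symmetric form of Proposition 5, there are at most $f(1/n_w)\le f(1)=115$ of them.

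In every case the total is less than $10^5$.

Finally, suppose $C$ is defined over $\mathbb R$. Complex conjugation shows that $n_z=n_w$, and this number is at least $2$ since $d\ge3$. A real finite source has the form $(a,\bar a)$, so it is determined by $a$. Proposition 5 allows at most $f(1)=115$ real finite exceptional sources, and there is at most one more at infinity. ∎

## 6. Examples and sharpness

**Example 1: one cusp suffices.** Let $C$ be the cuspidal cubic
$$z=2\xi^3+\xi^2,\qquad w=3\xi^2+2\xi ,$$
and let $S$ be the point at infinity of slope $1$. Then $t=1/\xi$, $r=\xi^{-2}$ and $k=3\xi^2-1$. Thus $K=\mathbb C(\xi)$, $L=\mathbb C(\xi^2)$ and $\delta(S)=2$. By (2) the caustic is a parabola, so its degree is $2$, while its degree with multiplicity is $4$.

Here $\kappa=1$, the least value Theorem A permits. The example also shows that Proposition 2 is sharp.

**Example 2: the coefficients in Theorem A are optimal.** Let $n\ge3$ be odd, and put
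$$P=(n+1)\xi^n+(n-1),\qquad R=(n-1)\xi^n+(n+1).$$
Let $C$ be the curve
$$z=\xi^{-n-1}P^2,\qquad w=\xi^{1-n}R^2,$$
with source $S=(0,0)$. The curve is real, since $w=\bar z$ when $|\xi|=1$. Differentiation gives
$$\xi\frac{\mathrm dz}{\mathrm d\xi}=(n^2-1)\,\xi^{-n-1}(\xi^n-1)P,\qquad \xi\frac{\mathrm dw}{\mathrm d\xi}=(n^2-1)\,\xi^{1-n}(\xi^n-1)R .$$
Hence
$$t=\xi^2R/P,\qquad r=\xi^2,\qquad k=4n(\xi^{1-n}-\xi^{1+n}).$$
So $L=\mathbb C(\xi^2)$. Since $z$ is not an even function of $\xi$, we have $K=\mathbb C(\xi)$ and $\delta(S)=2$.

Counting poles at $0$ and $\infty$ gives $d=2n+2$. The Gauss map is
$$[\,\xi^{n+1}R:-\xi^{n-1}P:PR(R-P)\,].$$
Its entries have no common zero and their largest degree is $3n$. Therefore
$$d^\vee=3n=\tfrac32d-3,\qquad \kappa=n+2=\tfrac12d+1 .$$
Thus the coefficients $\frac32$ and $\frac12$ in Theorem A cannot be improved, even for real mirrors and real sources.

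By (2) the caustic has degree $n+1$. For $n=3$ the mirror is an octic and its caustic is a deltoid, covered twice.

**A remaining question.** I know no mirror of degree at least $3$ with two exceptional sources. The optimal constant in Theorem B is not determined here, and it may be $1$.

## References

[Cat] F. Catanese, *Caustics of plane curves, their birationality and matrix projections*, arXiv:1304.3861.

[Cay] A. Cayley, *On evolutes and parallel curves*, Collected Mathematical Papers, vol. 8, no. 493.

[Fan] B. Fantechi, *The evolute of a plane algebraic curve*, UTM 408, University of Trento, 1992. Cited as described in [JP1, JP2].

[JP1] A. Josse and F. Pène, *On the degree of caustics by reflection*, arXiv:1201.0621.

[JP2] A. Josse and F. Pène, *On the class of caustics by reflection of planar curves*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 14 (2015), 881–906; arXiv:1210.6551.

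[JP3] A. Josse and F. Pène, *Degree and class of caustics by reflection for a generic source*, arXiv:1301.1846.
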